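\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Gin}{G^{\rm in}}
\newcommand{\Gss}{G^{\rm ss}}
\newcommand{\wss}{w^{\rm ss}}
\newcommand{\wrem}{w^{\rm rem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of Perelman's blow up theorem\\ for equivariant Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perelman proved that for every $\nu>1$ there are equivariant Schr\"odinger maps from $\R^2$ to $S^2$ which concentrate a harmonic map at the rate $t^{-1/2-\nu}$, with a remainder that is small in $\dot H^1\cap\dot H^2$. We give a short proof of the full statement. The main simplification is that the oscillating waves emitted by the bubble are never expanded. They are kept in a remainder, and the error they cause is removed by solving one transport equation repeatedly.
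\end{abstract}

\section{Introduction}

\subsection{Setting of the problem and statement of the result}

A Schr\"odinger map is a solution of
\begin{equation}\label{SM}
u_t=u\times\Delta u,\qquad u(x,t)\in S^2\subset\R^3,\quad x\in\R^2 .
\end{equation}
The energy $\frac12\int|\nabla u|^2$ is conserved, and it is unchanged by the scaling symmetry of \eqref{SM}. We write $x_1+ix_2=re^{i\theta}$, $\R^3=\C\times\R$, $\kk=(0,0,1)$ and $Rv=\kk\times v$. Maps of the form $e^{\theta R}v(r)$ are called 1-equivariant, or simply equivariant. The basic example is the conformal, hence harmonic, map
\[
\phi(x)=\frac{(2re^{i\theta},\,r^2-1)}{r^2+1},
\]
which has the least energy, $4\pi$, among maps of degree one.

The local theory of \eqref{SM} is developed in \cite{SSB,DW,McG,dLG}. Solutions are global if the energy is small \cite{BIKT1}, or if they are equivariant with energy below $4\pi$ \cite{BIKT2}. The flow near harmonic maps is analyzed in \cite{GNT,BT}. Merle, Rapha\"el and Rodnianski \cite{MRR} showed that $\phi$ can concentrate in finite time, and Jendrej, Xu, Yuan and Zhao \cite{JXYZ} recently obtained a discrete sequence of further rates. A continuum of rates, like the one found for wave maps by Krieger, Schlag and Tataru \cite{KST}, was obtained by Perelman \cite{P}. Her method has been carried over to other equations, for example in \cite{OP,KS}. A different method, based on prescribing the radiation, is used for wave maps in \cite{JLR} and for the Chern--Simons--Schr\"odinger equation in \cite{KKO}.

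Our purpose is to give a simpler proof of the main result of \cite{P}.

\begin{theorem}[Perelman]\label{thm}
Let $\nu>1$, $\alpha_0\in\R$, $\delta>0$, and put $\la(t)=t^{-1/2-\nu}$, $\alpha(t)=\alpha_0\ln t$. For some $t_0>0$, equation \eqref{SM} has an equivariant solution $u\in C((0,t_0],\dot H^1\cap\dot H^3)$ such that
\[
u(x,t)=e^{\alpha(t)R}\phi(\la(t)x)+\zeta(x,t),\qquad
\|\zeta(t)\|_{\dot H^1\cap\dot H^2}\le\delta,\qquad
\|\zeta(t)\|_{\dot H^3}\le C_{\nu,\alpha_0}t^{-1}.
\]
As $t\to0$, $\zeta(t)$ converges in $\dot H^1\cap\dot H^2$ to a function $\zeta^*$ that lies in $H^s$ for all $s<1+2\nu$.
\end{theorem}

The only result about \eqref{SM} that we use without proof is local well-posedness, stated at the start of Section~\ref{s3}. Rational and irrational $\nu$ are treated together.

\subsection{Strategy of the proof}

We keep the plan of \cite{P}. As in \cite{KST}, one builds an approximate solution whose error is a high power of $t$. One then obtains an exact solution by energy estimates and a compactness argument of the type used by Merle \cite{M}. From \cite{P} we also take the division into inner, self-similar and remote regions, the expansion in $t^{2\nu}$, the use of the linearized energy together with the $L^2$ norm, and the control of three space derivatives through $\nabla\partial_t$. Three things are done differently.

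First, and most importantly, we do not compute the radiation. In \cite{P} the solution is expanded for $r\gg\sqrt t$ in all harmonics of the phase $z=r^2/4t$, once in the self-similar and once in the remote region, and the two multi-index expansions are matched. We use only that the scaling field $S=t\partial_t+\frac12r\partial_r$ annihilates $z$, so that $S$-derivatives cost nothing. Up to such derivatives, the Schr\"odinger operator is a product of two transport operators, see \eqref{factor}. Inverting them improves the error by a factor $1/z$, whatever harmonics it contains. This is geometric optics without a decomposition into harmonics. For a treatment of concentrating solutions of wave equations by geometric singular analysis, which also relies on regularity under scaling, see Kadar \cite{K}.

Second, we use one scalar equation in all three regions. The self-similar profiles are then obtained by summing the inner series in the other order, and no solvability conditions have to be examined.

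Third, we estimate the difference of the exact and approximate solutions directly in $\R^3$, as in weak-strong uniqueness arguments \cite{DS}. The cancellation needed for the $L^2$ norm is the conformality of $\phi$. At the $H^3$ level only one term has to be estimated sharply, and the rest follows by interpolation. No moving frames or weighted norms are needed.

\section{Approximate solutions}

\subsection{Preliminaries}

Fix $0<\kappa<\min(\frac12,2\nu-2)$ and set $m=2+\kappa$, so that $2<m<\min(3,2\nu)$. We always have $0<t\le1$, hence $\la\ge1/t$. Let $\Phi=e^{\alpha R}\phi(\la x)$, let $\|\cdot\|$ be the norm of $L^2(\R^2)$, and let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The letter $C$ denotes constants that depend only on $\nu$ and $\alpha_0$. The constants hidden in $\lesssim$ and $O$ may depend on all other parameters, but not on $x$ or $t$.

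This section is devoted to the following statement. It is essential that $C$ does not depend on $M$.

\begin{proposition}\label{app}
Let $M\ge1$ and $\delta>0$. There are $T>0$ and a smooth equivariant map $U:\R^2\times(0,T]\to S^2$, equal to $\kk$ for $r\ge2t^{-M}$, such that $Z=U-\Phi$ and $\cE=U_t-U\times\Delta U$ have the following properties.

\noindent{\rm(i)} Pointwise,
\begin{gather}
|\nabla^jU|\le C\la^j\ \ (j\le3),\qquad |U_t|+\la^{-1}|\nabla U_t|\le \frac Ct,\qquad
|\nabla^2U_t|+|\nabla^3U_t|\le C\la^4t^{-M},\label{U1}\\
|\nabla\Phi|^2|Z|+|\nabla\Phi||\nabla Z|+|\nabla Z|^2\le C/t.\label{U2}
\end{gather}
{\rm(ii)} $\|\nabla^3Z\|\le C/t$. As $t\to0$, $Z\to\zeta^*$ in $\dot H^1\cap\dot H^2$, where $\|\zeta^*\|_{\dot H^1\cap\dot H^2}\le\delta/2$ and $\zeta^*\in H^s$ for all $s<1+2\nu$.

\noindent{\rm(iii)} $\|\cE\|_{H^1}+\|\cE\|_{W^{1,\infty}}\le t^{2M}$ and $\|\nabla\cE_t\|\le t^{\kappa M-1}$.
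\end{proposition}

The construction depends on a large integer $n$, to be chosen in terms of $M$. We set
\[
y=\la^2r^2,\qquad z=\frac{r^2}{4t},\qquad \eps=\frac zy=\frac{t^{2\nu}}4,\qquad D=\tfrac12r\partial_r,\qquad S=D+t\partial_t,
\]
where $D$ and $\partial_t$ always refer to the coordinates $(r,t)$. In the stereographic coordinate $W$, defined by $u=\Pi(W)=(2W,1-|W|^2)/(1+|W|^2)$, equation \eqref{SM} reads $iW_t+\Delta W=2\bar W(1+|W|^2)^{-1}\nabla W\cdot\nabla W$. The error of $U=\Pi(e^{i\theta}w(r,t))$ is therefore
\begin{equation}\label{err}
\cE=d\Pi(e^{i\theta}w)\big[-4ir^{-2}e^{i\theta}\cN(w)\big],
\end{equation}
where
\[
\cN(w)=\cN_0w-\frac{2\bar w}{1+|w|^2}\Big((Dw)^2-\frac{w^2}4\Big),\qquad \cN_0=iz\,t\partial_t+D^2-\frac14 .
\]

Our $O$ symbol includes derivatives. For $z\le2$ we take $t$ small, and $f=O(\omega)$ means that $f$ and all its iterated derivatives along $(1+y)\partial_y$ (at fixed $t$) and $t\partial_t$ are $\lesssim\omega$. We write $O^*(\omega)$ for $O(\omega|\ln t|^c)$ with some $c$. For $z\ge1$, $f=O(\omega)$ means that $|S^a\partial_z^bf|\lesssim\omega$ for all $a,b$, where $\partial_z$ is taken at fixed $r$. For example, $e^{iz}=O(1)$. The two conventions agree for $1\le z\le2$.

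\subsection{Inner region $r\ll\sqrt t$}

The bubble $\Phi$ corresponds to $w=e^{i\alpha}y^{-1/2}=t^p/r$, where $p=\frac12+\nu+i\alpha_0$. For $w=e^{i\alpha}y^{-1/2}G$ we find $\cN(w)=e^{i\alpha}y^{-1/2}\cM(G)$, with
\[
\cM(G)=D(D-1)G+iz(p+t\partial_t)G-\frac{2\bar G\,DG\,(DG-G)}{y+|G|^2}.
\]
Let $\cP^k$ be the space of $f\in C^\infty([0,\infty))$ that have a termwise differentiable asymptotic expansion $\sum_{j\ge0}y^{k-j}P_j(\ln y)$ at infinity, with polynomials $P_j$. Then $\cP^k\cP^l\subset\cP^{k+l}$, and $\int_0^y$ maps $\cP^{k-1}$ to $\cP^k$ if $k\ge0$.

\begin{lemma}\label{inner}
There are $G_k\in\cP^k$, with $G_0=1$, such that $\sum_k\eps^kG_k(y)$ solves $\cM=0$ as a formal series in $\eps$. For $z\le2$, the partial sum $\Gin=\sum_{k\le n}\eps^kG_k$ satisfies $y^{-1}\cM(\Gin)=O^*(\eps^{n+1}(1+y)^n)$.
\end{lemma}

\begin{proof}
On $\eps^kG_k(y)$, $D$ acts as $y\partial_y$ and $t\partial_t$ as $2\nu k-(1+2\nu)y\partial_y$. Since $z=\eps y$, the equation of order $k\ge1$ is
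\[
y^2G_k''+\frac{2y}{1+y}G_k'=F_k,
\]
where $F_k\in\cP^k$ is determined by $G_0,\dots,G_{k-1}$ and $F_k(0)=0$. It is solved by
\[
G_k(y)=\int_0^y\frac{(1+a)^2}{a^2}\int_0^a\frac{F_k(b)}{(1+b)^2}\,db\,da\in\cP^k .
\]
Next, $(y+|\Gin|^2)\cM(\Gin)$ is a polynomial in $\eps$. Its $k$th coefficient lies in $\cP^{k+1}$, vanishes at $y=0$, and is zero if $k\le n$. For $z\le2$ we have $\eps(1+y)\le3$ and $y+|\Gin|^2=(1+y)(1+O^*(\eps))$, and the estimate follows.
\end{proof}

\subsection{Self-similar region $r\sim\sqrt t$}

Write $G_k\sim\sum_jy^{k-j}P_{kj}(\ell)$ with $\ell=\ln y$. As $\eps^ky^k=z^k$, the inner series can be rearranged formally as
\[
\sum_{j\ge0}y^{-j}H_j(z,\ell),\qquad H_j=\sum_{k\ge0}z^kP_{kj}(\ell).
\]
Asymptotic expansion commutes with products, conjugation and $y\partial_y$, so this is a formal solution of $\cM=0$ in powers of $z$ and $1/y$. The coefficient of $y^{-j}$ in that equation gives
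\begin{equation}\label{hier}
(z\partial_z+\partial_\ell-j)(z\partial_z+\partial_\ell-j-1)H_j
+iz\big(p+(1+2\nu)(j-\partial_\ell)-z\partial_z\big)H_j=Q_j .
\end{equation}
Here $z$ and $\ell$ are independent variables. Since the nonlinear term of $\cM$ carries a factor $1/y$, we have $Q_0=0$, and $Q_j$ is a polynomial in $H_{j'}$, $\bar H_{j'}$, $(z\partial_z+\partial_\ell)H_{j'}$ with $j'<j$.

\begin{lemma}\label{entire}
Each $H_j$ is a polynomial in $\ell$ whose coefficients are entire functions of $z$.
\end{lemma}

\begin{proof}
By induction, $Q_j=\sum_kz^kQ_{kj}(\ell)$ has this property. By \eqref{hier},
\[
(k-j+\partial_\ell)(k-j-1+\partial_\ell)P_{kj}=Q_{kj}-i\big(p+(1+2\nu)(j-\partial_\ell)-k+1\big)P_{k-1,j}.
\]
For $k\ge j+2$ the operator on the left preserves the degree of a polynomial, so $\deg P_{kj}$ is bounded in $k$. On polynomials of bounded degree its inverse has norm $\lesssim k^{-2}$. Thus $|P_{kj}|\lesssim|Q_{kj}|+k^{-1}|P_{k-1,j}|$, and $A^k|P_{kj}|$ is bounded in $k$ for every $A>0$.
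\end{proof}

Put $\Gss=\sum_{j<n}y^{-j}H_j(z,\ln y)$. By \eqref{hier},
\begin{equation}\label{poly}
(1+|\Gss|^2/y)\,\cM(\Gss)=\sum_{j\ge n}y^{-j}K_j(z,\ln y),
\end{equation}
a finite sum in which the $K_j$ are again polynomials in $\ell$ with entire coefficients. For $y\ge1$ and $z\le2$, comparison of both functions with $\sum_{j<n,\,k\le n}z^ky^{-j}P_{kj}$ gives $\Gss-\Gin=O^*(y^{-n}+z^{n+1})$. We join them by
\[
G=\chi(yz)\Gin+(1-\chi(yz))\Gss .
\]
If $yz\le2$ then $z\le t^\nu$, and if $yz\ge1$ then $1/y\le\min(t^\nu,z)$. In particular $\Gss-\Gin=O^*(t^{\nu n})$ on the overlap. Since $\nu>1$, Lemma~\ref{inner} and \eqref{poly} yield
\begin{equation}\label{G}
y^{-1}\cM(G)=O(t^{n}),\qquad G=1+\eps G_1+O^*(\eps^2(1+y)^2)\qquad(z\le2).
\end{equation}

For $z\ge1$ we use the coordinates $(r,z)$. In these, $S=\frac12r\partial_r$, $t\partial_t=-z\partial_z$ and $D=S+z\partial_z$. Hence
\begin{gather}
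\cN_0=(z\partial_z+2S-iz)\,z\partial_z+S^2-\tfrac14,\label{factor}\\
\cN_0\big(a(r)z^{-k}\big)=ik\,a\,z^{1-k}+z^{-k}\big((S-k)^2-\tfrac14\big)a.\label{taylor}
\end{gather}
Let $w_j=e^{i\alpha}y^{-j-1/2}H_j(z,\ln y)$ and $p_j=(2j+1)\nu+i\alpha_0$. Substituting $y=4zt^{-2\nu}$ and $t=r^2/4z$, we see that $w_j$ is a smooth function of $z$ with values in a finite-dimensional space
\[
V_j=\{r^{2p_j}P(\ln r):\deg P\le d_j\}.
\]
On this space $S-p_j$ is nilpotent.

\begin{lemma}\label{infty}
There are $a_{jk}\in V_j$ such that, for $z\ge1$, the function $w_j-\sum_{k=0}^3a_{jk}z^{-k}$ and all its $z$-derivatives have norm $\lesssim z^{-m-1}$ in $V_j$.
\end{lemma}

\begin{proof}
We use induction on $j$ and write $|\cdot|$ for a norm on $V_j$. By \eqref{hier}, $\cN_0w_j$ is a polynomial in $w_{j'}$, $\bar w_{j'}$, $Dw_{j'}$ with $j'<j$. Therefore
\begin{equation}\label{source}
\cN_0w_j=f_0+f_1z^{-1}+f_2z^{-2}+\tilde f,\qquad f_k\in V_j,\quad |\partial_z^l\tilde f|\lesssim z^{-m}\ \ (l\ge0).
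\end{equation}
For a $V_j$-valued function $w$, put $v=z\partial_zw$ and $F=\cN_0w-(S^2-\frac14)w$. By \eqref{factor},
\begin{equation}\label{two}
z\partial_z\big(e^{-iz}z^{2S}v\big)=e^{-iz}z^{2S}F,\qquad
\partial_z\Big(w+\frac{iv}z\Big)=\frac i{z^2}\big(F-(2S+1)v\big).
\end{equation}
Fix $m'\in(m,2\nu)$. As $\operatorname{Re}p_j\ge\nu$, the first identity gives
\begin{equation}\label{duh}
|v(z)|\lesssim z^{-m'}+\int_1^z(\sigma/z)^{m'}|F(\sigma)|\,\frac{d\sigma}\sigma .
\end{equation}

Take $w=w_j$ and $A(z)=1+\sup_{[1,z]}|w_j|$. Then $|F|+|v|\lesssim A$. Integrating the second identity from $z_1$ to $z$, we get $A(z)-A(z_1)\lesssim A(z)/z_1$, uniformly in $z_1$. Choosing $z_1$ large shows that $A$ is bounded. The same identity now shows that $|w_j-a_{j0}|\lesssim1/z$ for some $a_{j0}\in V_j$.

By \eqref{taylor} we can choose $a_{j1},a_{j2},a_{j3}$ in turn so as to cancel $f_0,f_1,f_2$. Then $b=w_j-\sum_ka_{jk}z^{-k}$ satisfies $|b|\lesssim1/z$ and $|\partial_z^l\cN_0b|\lesssim z^{-m}$. Now take $w=b$. If $|b|\lesssim z^{-q}$ with $0<q\le m$, then $|F|+|v|\lesssim z^{-q}$ by \eqref{duh}, and integrating the second identity in \eqref{two} from infinity gives $|b|+|\partial_zb|\lesssim z^{-q-1}$. We apply this with $q=1,2,m$. The higher derivatives are bounded by differentiating $\partial_z^2b=i\partial_zb-z^{-1}(2S+1)\partial_zb+z^{-2}F$.
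\end{proof}

Let $\cT^\gamma$ be the class of functions on $\{z\ge1,\ r\le1\}$ of the form
\[
f_0(r)+f_1(r)z^{-1}+f_2(r)z^{-2}+O(r^\gamma z^{-m}),\qquad f_k=O(r^\gamma).
\]
Since $m<3$, we have $\cT^\gamma\cT^{\gamma'}\subset\cT^{\gamma+\gamma'}$, and by Taylor's formula a smooth function of elements of $\cT^0$ lies in $\cT^0$. By Lemma~\ref{infty} and \eqref{source}, $w_j$, $Dw_j$ and $\cN_0w_j$ belong to $\cT^\gamma$ for $\gamma<2(2j+1)\nu$.

Put $\wss=\sum_{j<n}w_j=e^{i\alpha}y^{-1/2}\Gss$. By \eqref{poly}, the terms that survive in $(1+|\wss|^2)\cN(\wss)$ are products of three of these functions or their conjugates, with indices satisfying $j_1+j_2+j_3+1\ge n$. Consequently
\begin{equation}\label{sserr}
\cN(\wss)\in\cT^n .
\end{equation}

\subsection{Remote region $r\gg\sqrt t$}

The error \eqref{sserr} is small only for small $r$. We now trade its powers of $r$ for powers of
\[
\rho=r/z=4t/r .
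\]
For $z\ge1$ we have $\rho\le\min(r,\,4/r,\,2\sqrt t)$.

\begin{lemma}\label{remote}
Let $0<r_0\le\frac12$ and $a_0=\chi(r/r_0)\sum_{j<n}a_{j0}$. There is a smooth function $w=\wrem$ on $\{z\ge1,\ t\le1\}$ of the form
\begin{equation}\label{form}
w=\sum_{k=0}^3a_k(r)z^{-k}+O(\rho^m/z),\qquad a_k=O(r^m),\quad a_k=0\ \text{ for }r\ge1,
\end{equation}
such that $\cN(w)=O(\rho^{n-1})$ everywhere and $w-\wss=O(r^n)$ for $r\le r_0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Start from $w=\chi(r/r_0)\wss$, which has the form \eqref{form} by Lemma~\ref{infty}. The difference $\cN(w)-\chi(r/r_0)\cN(\wss)$ is a smooth function of $r$, $\wss$, $D\wss$, supported in $r_0\le r\le2r_0$. Hence $\cN(w)\in\cT^n$. By \eqref{taylor}, adding $a(r)z^{-k}$ to $w$, with $a=O(r^n)$, changes $\cN(w)$ by $ikaz^{1-k}$ plus an element of $z^{-k}\cT^n$. We do this for $k=1,2,3$ in turn, each time cancelling the coefficient of $z^{1-k}$. We are left with $\cN(w)=O(r^nz^{-m})$, and $w$ still vanishes for $r\ge2r_0$.

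\emph{Step 2.} Define
\[
\omega_q=\Big(\frac r{1+r}\Big)^{n-q}\rho^q,\qquad\text{so that}\qquad \frac{\omega_q}z=\frac{\omega_{q+1}}{1+r}.
\]
We claim that if $w$ has the form \eqref{form} and $f=\cN(w)=O(\omega_q/(1+r))$ with $m\le q<n$, then there is $\psi$ such that
\begin{equation}\label{claim}
\psi=O(\omega_q/z),\qquad\cN(w+\psi)=O(\omega_q/z).
\end{equation}
The lemma follows from this. Indeed, Step 1 gives the hypothesis for $q=m$. As $\omega_q\lesssim\min(\rho^m,r^n)$, adding $\psi$ preserves \eqref{form} and the bound on $w-\wss$, and it raises $q$ by one. We stop after the step with $n-1<q<n$.

To prove the claim, let $c(r)=4\bar a_0Sa_0/(1+|a_0|^2)$ and $\varphi(r)=\int_0^rc(s)\,ds/s=O(1)$. We solve the transport equation
\begin{equation}\label{transport}
(z\partial_z+2S-iz-c)\,v=-f,\qquad v|_{z=1}=0,
\end{equation}
by integrating along rays in the $(r,z)$ plane:
\[
v(r,z)=-\int_{1/z}^1e^{i(1-\sigma)z+\varphi(r)-\varphi(\sigma r)}f(\sigma r,\sigma z)\,\frac{d\sigma}\sigma .
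\]
At the point $(\sigma r,\sigma z)$ the time is $\sigma t\le1$, and $\rho$ does not depend on $\sigma$. Since $Sz=0$, we obtain for every $a$
\[
|S^av|\lesssim\rho^q\int_0^r\frac{s^{n-q-1}}{(1+s)^{n-q+1}}\,ds=\frac{\omega_q}{n-q}.
\]
By \eqref{transport}, $\partial_zv=iv+z^{-1}(cv-2Sv-f)$. This gives first $v=O(\omega_q)$, by induction on the number of $z$-derivatives, and then $v/z=-i\partial_z(v/z)+O(\omega_q/z^2)$. Since $\omega_q$ is a negative power of $z$ at fixed $r$, it follows that
\[
\psi(r,z)=-\int_z^\infty v(r,\sigma)\,\frac{d\sigma}\sigma=O(\omega_q/z).
\]
We have $z\partial_z\psi=v$ and $D\psi=v+S\psi$, and $w$, $Dw$, $v$ are $O(1)$. Hence \eqref{factor} and \eqref{transport} give
\[
\cN(w+\psi)=\Big(c-\frac{2\bar w\,(2Dw+v)}{1+|w|^2}\Big)v+O(\omega_q/z).
\]
By \eqref{form}, $w=a_0+O(1/z)$ and $2Dw+v=2Sa_0+O(1/z+\rho)$. Moreover $a_0\rho=O(1/z)$, because $r\le1$ on the support of $a_0$. So the factor in front of $v$ is $O(1/z)$, which proves \eqref{claim}.
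\end{proof}

\subsection{Proof of Proposition \ref{app}}

We choose $n$ large in terms of $M$ and $\nu$, then $r_0$ small, and finally $T$ small. Let $U=\Pi(W)$, where
\[
W=e^{i\theta}\Big(\chi(z)\,e^{i\alpha}y^{-1/2}G+(1-\chi(z))\,\chi(t^Mr)\,\wrem\Big),
\]
and let $\zeta^*=\Pi(e^{i\theta}a_0)-\kk$. For all $j$ and all $\gamma<2\nu$ we have $|\nabla^j\zeta^*|\lesssim r^{\gamma-j}\mathbf 1_{r\le2r_0}$, uniformly in $r_0$. A smooth dyadic piece of $\zeta^*$ at $r\sim2^{-k}$ thus has $H^s$ norm $\lesssim2^{-k(1+\gamma-s)}$ for $s\ge0$. Summing, we get $\zeta^*\in H^s$ for $s<1+2\nu$, and $\|\zeta^*\|_{\dot H^1\cap\dot H^2}\le\delta/2$ if $r_0$ is small.

With $X=\la re^{i\theta}$ and $\langle X\rangle=(1+y)^{1/2}$, the bubble satisfies
\begin{equation}\label{Phi}
|\nabla^j(t\partial_t)^l(\Phi-\kk)|\le C\la^j\langle X\rangle^{-1-j}\qquad(j\le3,\ l\le1).
\end{equation}

\emph{The region $z\le2$.} For $1\le z\le2$ we have $G=\Gss$ and $\wrem-\wss=O(t^{n/2})$. So $W=e^{i\theta+i\alpha}y^{-1/2}\tilde G$, where $\tilde G$ satisfies \eqref{G} with $t^{n/2}$ in place of $t^n$. Thus
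\[
U=e^{\alpha R}\Psi(X,\tilde G),\qquad \Phi=e^{\alpha R}\Psi(X,1),\qquad
\Psi(X,G)=\frac{(2XG,\,|X|^2-|G|^2)}{|X|^2+|G|^2}.
\]
In this region $\langle X\rangle\le C\eps^{-1/2}$, so $\eps^2(1+y)^2\le C\eps^{1/4}\cdot\eps\langle X\rangle^{5/2}$. For small $T$, the factor $\eps^{1/4}$ absorbs the logarithms and the $n$-dependent constants in \eqref{G}. As $G_1\in\cP^1$ does not depend on $n$, we obtain
\[
|\nabla^j(t\partial_t)^l(\tilde G-1)|\le C\eps\la^j\langle X\rangle^{5/2-j}\qquad(j\le3,\ l\le1).
\]
In particular $|\tilde G-1|\le C\eps^{1/4}\langle X\rangle$. Since $\Psi$ is smooth and homogeneous of degree zero on $\C^2\setminus\{0\}$, the map $U$ is smooth and
\[
|\nabla^j(t\partial_t)^lZ|\le C\eps\la^j\langle X\rangle^{3/2-j}\qquad(j\le3,\ l\le1).
\]
Together with \eqref{Phi} and $\eps\la^2=1/(4t)$, this gives \eqref{U1} and \eqref{U2}. It also bounds the $L^2(z\le2)$ norms of $\nabla Z$, $\nabla^2Z$, $\nabla^3Z$ by $Ct^{\nu/2}$, $Ct^{(\nu-1)/2}$, $C/t$ respectively. Finally, \eqref{err} reads $\cE=e^{\alpha R}d_G\Psi(X,\tilde G)[-4i\la^2y^{-1}\cM(\tilde G)]$. So $\cE$, $\nabla\cE$ and $\nabla\cE_t$ are $\lesssim\la^4t^{n/2}$, which is enough for (iii).

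\emph{The region $z\ge2$.} Here $\chi(t^Mr)=O(1)$, so $\chi(t^Mr)\wrem$ still has the form \eqref{form}. Let $d=j+2l$. The operators $\frac2rD=\frac2rS+\frac2\rho\partial_z$ and $\partial_t=-4\rho^{-2}\partial_z$ show that $\nabla^j\partial_t^l$ costs at most a factor $\rho^{-d}$ on an $O$ term. On the terms $a_kz^{-k}$, which are polynomial in $t$, it costs $r^{-d}$. Hence
\[
|\nabla^j\partial_t^lW|\lesssim r^{m-d}\mathbf 1_{r\le1}+r^{-1}\rho^{m+1-d}.
\]
We use $\rho\le\min(r,4/r)$ for $d\le3$, and $2\sqrt t\le r\le2t^{-M}$ for $d=4,5$. The chain rule gives
\begin{equation}\label{outer}
|\nabla^j\partial_t^l(U-\kk)|\lesssim
\begin{cases}
\min(1,r^{-m}),&d\le2,\\
\min(r^{\kappa-1},r^{-\kappa-1}),&d=3,\\
t^{-M-2},&d=4,5,
\end{cases}
\end{equation}
because each term contains at most one factor with $d\ge3$. With \eqref{Phi}, this yields \eqref{U1} and \eqref{U2} with a positive power of $t$ to spare, and that power absorbs the implicit constants.

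The first two bounds in \eqref{outer} are square integrable and independent of $t$. By \eqref{form}, $\nabla^jU\to\nabla^j\zeta^*$ at each $x\ne0$ for $j=1,2$. By \eqref{Phi}, $\|\nabla^j\Phi\|_{L^2(z\ge2)}\le Ct^{\nu+(1-j)/2}\to0$ for $j=1,2,3$. Dominated convergence and the bounds for $z\le2$ now give (ii).

It remains to estimate the error. For $r\ge1$, both $z\wrem$ and $D\wrem$ are $O(\rho^m)$. The cutoff $\chi(t^Mr)$ therefore contributes $O(\rho^m)$ to $\cN$, on the annulus $t^{-M}\le r\le2t^{-M}$ where $\rho\sim t^{M+1}$. By \eqref{err},
\[
|\nabla^j\partial_t^l\cE|\lesssim r^{-2}\rho^{-d}\big(\rho^{n-1}+\rho^m\mathbf 1_{t^{-M}\le r\le2t^{-M}}\big).
\]
For $d\le3$, the norm of the right side in $L^2\cap L^\infty(z\ge2)$ is $\lesssim t^{n/2-3}+t^{M+(M+1)(m-d)}$. The last exponent exceeds $2M$ if $d\le1$, and it exceeds $\kappa M-1$ if $d=3$. This proves (iii).\qed

\section{Proof of the theorem}\label{s3}

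We use the following local theory \cite{DW,McG}, see also \cite{dLG}. If $u_0:\R^2\to S^2$ and $\nabla u_0\in H^2$, then \eqref{SM} has a unique solution with datum $u_0$ and $\nabla u\in L^\infty_tH^2$ on an interval around the initial time. The length of the interval and the bound on $\nabla u$ depend only on an upper bound for $\|\nabla u_0\|_{H^2}$. If $\nabla u_0\in H^l$ for all $l$, then $\nabla u\in L^\infty_tH^l$ for all $l$ on the same interval. By uniqueness, equivariance is preserved.

\subsection{Main proposition}

\begin{proposition}\label{main}
Let $M$ be large in terms of $\nu$ and $\alpha_0$, and let $U$ be given by Proposition~\ref{app}. There is $t_0>0$ such that, for every $t_1\in(0,t_0)$, the solution of \eqref{SM} with $u(t_1)=U(t_1)$ exists on $[t_1,t_0]$, and $h=u-U$ satisfies there
\begin{equation}\label{boot}
\|h(t)\|_{H^3}\le\la(t)^{-4}.
\end{equation}
\end{proposition}

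By the local theory, it suffices to assume \eqref{boot} on an interval starting at $t_1$ and to improve it by a factor $\frac12$. On such an interval $h$ is smooth in time with values in every $H^l$, which justifies the computations below. We have $|\nabla h|\le C$, $|\nabla u|\le C\la$, and
\begin{equation}\label{heq}
h_t=u\times\Delta h+h\times\Delta U-\cE .
\end{equation}
We shall twice use the following comparison, valid for $A\ge C+1$:
\begin{equation}\label{gron}
f'\le Cf/t+t^{A-1},\quad f(t_1)\le t_1^A\qquad\Longrightarrow\qquad f(t)\le t^A\quad(t\ge t_1).
\end{equation}
Put $Y^2=\|\nabla h\|^2+\la^2\|h\|^2$. Repeated indices are summed.

\subsubsection{Energy control}

Let $L=\Delta+|\nabla U|^2$ and $\tau=LU=(U_t-\cE)\times U$. Proposition~\ref{app} gives $|\nabla\tau|\le C\la/t$. Since $h\times U=-u\times h$, we can write \eqref{heq} as
\[
h_t=u\times Lh+h\times\tau-\cE .
\]
The first term is orthogonal to $Lh$. Hence $I=\int(|\nabla h|^2-|\nabla U|^2|h|^2)$ satisfies
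\begin{equation}\label{energy}
\frac12I'=\int\partial_jh\cdot(h\times\partial_j\tau)-\int(\partial_jU\cdot\partial_jU_t)|h|^2+\int Lh\cdot\cE
\le\frac CtY^2+C\la t^{2M}Y .
\end{equation}

\subsubsection{Control of the $L^2$ norm}

By \eqref{heq} and an integration by parts,
\[
\frac12\frac d{dt}\|h\|^2=-\int\partial_jh\cdot(h\times\partial_jU)-\int h\cdot\cE .
\]
The splitting into normal and tangential parts at $U$ is
\[
h\times\partial_jU=\big(h\cdot(\partial_jU\times U)\big)U+(h\cdot U)\,U\times\partial_jU .
\]
From $|u|=|U|=1$ we get $h\cdot U=-\frac12|h|^2$ and $U\cdot\partial_jh=-h\cdot\partial_jU-h\cdot\partial_jh$. Therefore, up to an error of size at most $C|\nabla U||h|^2|\nabla h|$, the integrand $-\partial_jh\cdot(h\times\partial_jU)$ equals
\[
B_U(h)=(h\cdot\partial_jU)\,\big(h\cdot(\partial_jU\times U)\big).
\]
The bubble is conformal: $\partial_2\Phi=\pm\Phi\times\partial_1\Phi$. So the two summands of $B_\Phi(h)$ cancel for every $h\in\R^3$, and \eqref{U2} gives $|B_U(h)|=|B_U(h)-B_\Phi(h)|\le C|h|^2/t$. The integral of the cubic error is at most $C\|h\|_\infty Y^2\le C\la^{-4}Y^2$. As $\la$ is decreasing, we obtain
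\begin{equation}\label{mass}
\frac d{dt}\big(\la^2\|h\|^2\big)\le\frac CtY^2+C\la t^{2M}Y .
\end{equation}

By \eqref{U1}, there is $C_1=C_1(\nu,\alpha_0)$ such that $J=I+C_1\la^2\|h\|^2$ satisfies $Y^2\le J\le CY^2$. From \eqref{energy} and \eqref{mass} we get $J'\le CJ/t+t^{4M-2\nu}$, and $J(t_1)=0$. For large $M$, \eqref{gron} with $A=3M$ gives
\begin{equation}\label{H1}
\|h\|_{H^1}\le Y\le t^{3M/2}.
\end{equation}

\subsubsection{Control of the higher regularity}

Let $g=h_t$. By \eqref{heq} and \eqref{boot},
\begin{equation}\label{g}
\|g\|\le C\la^2\|h\|_{H^2}+t^{2M},\qquad \|g\|_{H^1}\le C\la^3\|h\|_{H^3}+t^{2M}\le C/\la .
\end{equation}
Conversely, $\Delta h=(u\times\Delta h)\times u+(u\cdot\Delta h)u$. Using \eqref{heq}, $u\cdot\Delta u=-|\nabla u|^2$ and $U\cdot\Delta U=-|\nabla U|^2$, we find
\[
\Delta h=(g-h\times\Delta U+\cE)\times u-\big(\partial_jh\cdot\partial_j(2U+h)+h\cdot\Delta U\big)u .
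\]
Thus $\|\nabla\Delta h\|\le\|\nabla g\|+C\la^3\|h\|_{H^2}+C\la t^{2M}$. By interpolation, $\la^5\|h\|_{H^2}\le\|h\|_{H^3}+C\la^{10}\|h\|_{H^1}$. For small $t_0$, these two inequalities and \eqref{H1} give
\begin{equation}\label{ell}
\|h\|_{H^3}+\la^5\|h\|_{H^2}\le C\|\nabla g\|+C\la^{10}t^{3M/2}.
\end{equation}

We also need a pointwise bound. For any equivariant $u:\R^2\to S^2$ with $|\nabla u|\le\Lambda$, $\Lambda\ge1$, and any equivariant $g\in H^1$,
\begin{equation}\label{sob}
\|g\|_\infty\le C\Lambda^{1/2}\|g\|_{H^1}+2\|u\cdot g\|_\infty .
\end{equation}
Indeed, $|\nabla g|^2=|\partial_rg|^2+r^{-2}|Rg|^2$, so integration in $r$ gives $|Rg|\le C\|\nabla g\|$ and $r^{1/2}|g|\le C\|g\|_{H^1}$. The second bound settles the case $r\ge1/(2\Lambda)$. For smaller $r$ we have $|Ru|\le r|\nabla u|\le\frac12$, whence $|g_3|\le2|u\cdot g|+|Rg|$. In our situation $u\cdot g=-u\cdot U_t$. So \eqref{sob}, \eqref{g} and \eqref{U1} give $\|u_t\|_\infty\le C/t$.

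Now differentiate \eqref{heq} in time:
\[
g_t=u\times\Delta g+u_t\times\Delta h+g\times\Delta U+h\times\Delta U_t-\cE_t,\qquad u_t=U_t+g .
\]
Apply $\partial_j$ and pair with $\partial_jg$. The first term drops out after an integration by parts, and all terms of the form $\partial_jg\times(\cdots)$ drop out pointwise. What remains is
\begin{equation}\label{top}
\begin{split}
\Big|\frac d{dt}\|\nabla g\|\Big|\le{}&\|u_t\|_\infty\|\nabla\Delta h\|+\|\nabla U_t\|_\infty\|\Delta h\|+\|\nabla\Delta U\|_\infty\|g\|\\
&+\|\nabla(h\times\Delta U_t)\|+\|\nabla\cE_t\| .
\end{split}
\end{equation}

\subsubsection{Proof of Proposition \ref{main}}

By \eqref{U1} and \eqref{H1}, $\|\nabla(h\times\Delta U_t)\|\le C\la^4t^{M/2}$. We bound the other terms in \eqref{top} by Proposition~\ref{app}, \eqref{g} and \eqref{ell}. Since $\kappa<\frac12$, for $M$ large and $t_0$ small we get
\[
\frac d{dt}\|\nabla g\|\le\frac Ct\|\nabla g\|+C\la^{11}t^{M/2}+t^{\kappa M-1}\le\frac Ct\|\nabla g\|+t^{\kappa M-2}.
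\]
Also $g(t_1)=-\cE(t_1)$, so $\|\nabla g(t_1)\|\le t_1^{2M}$. By \eqref{gron}, $\|\nabla g\|\le t^{\kappa M-1}$. Then \eqref{ell} gives $\|h\|_{H^3}\le\frac12\la^{-4}$ for $M$ large and $t_0$ small. None of these conditions on $M$ and $t_0$ involves $t_1$.\qed

\subsection{Proof of Theorem \ref{thm}}

Apply Proposition~\ref{main} along a sequence $t_1\to0$. By \eqref{boot}, \eqref{g} and the Arzel\`a--Ascoli theorem, a subsequence of the functions $h$ converges in $H^2_{\rm loc}$, locally uniformly on $(0,t_0]$. Call the limit $h$ again. Then $u=U+h$ is an equivariant $S^2$-valued solution of \eqref{SM} on $(0,t_0]$, with $\|h\|_{H^3}\le\la^{-4}$ and $\|h_t\|_{H^1}\le C$. After decreasing $t_0$, Proposition~\ref{app}(ii) shows that $\zeta=Z+h$ has the bounds and the limit stated in the theorem.

It remains to prove continuity in $\dot H^3$. By interpolation, $u-\kk$ is continuous in $H^s$ for $s<3$. So $u_t=u\times\Delta u$ is continuous in $L^2$ and weakly continuous in $H^1$. Fix $t'\in(0,t_0]$. Mollifying $u(t')$ with a radial kernel and projecting to $S^2$, we approximate it in $H^3$ by smooth equivariant data. By the local theory, the corresponding solutions are uniformly bounded in $\kk+H^3$ near $t'$, and by compactness and uniqueness they converge weakly to $u$. We apply to them \eqref{sob} and \eqref{top}, with the constant map $\kk$ in place of $U$, and pass to the limit. This gives, for some $K$ and all $t$ near $t'$,
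\[
\|\nabla u_t(t)\|\le\|\nabla u_t(t')\|+K|t-t'| .
\]
Together with weak continuity, this shows that $u_t$ is continuous in $H^1$ at $t'$. The same is then true of $\Delta u=u_t\times u-|\nabla u|^2u$. Hence $u\in C((0,t_0],\dot H^1\cap\dot H^3)$.\qed

\end{document}
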